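\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[mathscr]{eucal}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathscr A}\newcommand{\B}{\mathscr B}
\newcommand{\EE}{\mathscr E}\newcommand{\G}{\mathscr G}
\newcommand{\St}{\mathscr S}\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Invariance for Bajraktarevi\'c and Cauchy means]{Invariance of the arithmetic mean with respect to symmetric Bajraktarevi\'c and Cauchy means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Matkowski--Sut\^o problem asks for the means $M,N$ of a given class that satisfy $M(x,y)+N(x,y)=x+y$. We solve it when each of $M$ and $N$ is a symmetric Bajraktarevi\'c mean or a Cauchy mean, with five, respectively six times continuously differentiable generators. The solutions form two explicit families. One contains an arbitrary weight function, and the other consists of conjugates of Stolarsky means with real or complex parameters. Under these regularity assumptions, this settles the case left open by Gr\"unwald and P\'ales.
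\end{abstract}

\maketitle

\section{Introduction}

The geometric mean of two positive numbers does not change when they are replaced by their arithmetic and harmonic means. This fact is the model for the \emph{invariance equation} $K(M(x,y),N(x,y))=K(x,y)$, where $K,M,N$ are means. Its large literature is surveyed in \cite{JJ}.

Let $I$ be a nonempty open real interval. A continuous strictly monotone function $t:I\to\R$ generates the \emph{quasiarithmetic mean}
\[
 \A_t(x,y):=t^{-1}\Big(\frac{t(x)+t(y)}2\Big).
\]
If $K$ is quasiarithmetic, a change of variable reduces the invariance equation to
\begin{equation}\label{inv}
 M(x,y)+N(x,y)=x+y\qquad(x,y\in I).
\end{equation}
For quasiarithmetic $M$ and $N$, this equation was solved by Sut\^o \cite{Su} in the analytic case, by Matkowski \cite{M99} for twice continuously differentiable generators, and by Dar\'oczy and P\'ales \cite{DP} in general.

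Two classical extensions of the power means are the \emph{Gini} and \emph{Stolarsky means}
\[
 \G_{a,b}(x,y):=\Big(\frac{x^a+y^a}{x^b+y^b}\Big)^{\frac1{a-b}},\qquad
 \St_{a,b}(x,y):=\Big(\frac{b(x^a-y^a)}{a(x^b-y^b)}\Big)^{\frac1{a-b}}.
\]
Here $a\ne b$, and $ab\neq0$ in the second formula; the other cases are defined as limits. Baj\'ak and P\'ales \cite{BP1,BP2} solved the invariance equation in both families by computer algebra.

If the power functions are replaced by arbitrary ones, we obtain the \emph{Bajraktarevi\'c means} and the \emph{Cauchy means}
\[
 \Big(\frac fg\Big)^{-1}\Big(\frac{f(x)+f(y)}{g(x)+g(y)}\Big)
 \qquad\text{and}\qquad
 \Big(\frac{f'}{g'}\Big)^{-1}\Big(\frac{f(x)-f(y)}{g(x)-g(y)}\Big).
\]
In these classes, \eqref{inv} has been treated under extra structural hypotheses on the generators. We refer to Domsta and Matkowski \cite{DM} and J.~Jarczyk \cite{J} for Bajraktarevi\'c means, and to Matkowski \cite{M05} and G\l azowska \cite{Gl} for Cauchy means.

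The closest earlier results concern the nonsymmetric means
\begin{equation}\label{gen}
 A_{\varphi,p}(x,y):=\varphi^{-1}\Big(\frac{p_1(x)\varphi(x)+p_2(y)\varphi(y)}{p_1(x)+p_2(y)}\Big).
\end{equation}
P\'ales and Zakaria \cite{PZ19} solved \eqref{inv} when $p_1/p_2$ is a constant other than $1$. Gr\"unwald and P\'ales \cite{GP} solved it when $p_1\ne p_2$ on a dense set, and stated the remaining case as open. Both proofs rest on a third-order condition on the diagonal, which is void for symmetric means.

Our aim is to solve \eqref{inv} when each of $M$ and $N$ is a Bajraktarevi\'c or a Cauchy mean (Theorem~\ref{main}). We deduce a characterization of the Stolarsky means and remove the density hypothesis from the theorem of \cite{GP}.

We compare derivatives on the diagonal, a method used by Losonczi \cite{Lo}, and take the necessary formulas from \cite{PZ22}. We do not try to integrate the resulting differential equations. Instead, we extend the differentiated form of \eqref{inv} to a complex algebraic variety and compare poles there, as one does for abelian relations in web geometry \cite{PP}. On a compact Riemann surface, the diagonal conditions then reduce the problem to one about Gini and Stolarsky means.

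\section{Auxiliary results on Bajraktarevi\'c and Cauchy means}

For plane vectors, $[\cdot,\cdot]$ denotes the determinant. Let $\mathscr C_5(I)$ be the set of five times continuously differentiable maps $G:I\to\R\times\R_+$ such that $[G',G]$ has no zeros.

A \emph{generator} is a pair $(F,\eps)$, where $F=(f,g)$, of one of the following two types.
\begin{itemize}
\item \emph{Bajraktarevi\'c type:} $\eps=1$ and $G:=F\in\mathscr C_5(I)$. We put $W:=[F',F]$ and $\mu:=1$.
\item \emph{Cauchy type:} $\eps=-1$ and $G:=F'\in\mathscr C_5(I)$. We put $W:=[F'',F']^{1/3}$ and $\mu:=\frac15$.
\end{itemize}
Let $\varphi$ be the ratio of the coordinates of $G$, and let $\alpha:=\varphi^{-1}$. The mean of the generator is
\[
 M=\alpha(U),\qquad\text{where}\quad U(x,y):=\frac{f(x)+\eps f(y)}{g(x)+\eps g(y)}.
\]
With $S$ denoting the Schwarzian derivative, define
\[
 \Phi:=\frac{W'}W,\qquad q:=-\frac12S(\varphi),\qquad
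 E:=2q'-4q\Phi+\Phi''-3\Phi'\Phi+\Phi^3 .
\]
We call $q$ the \emph{potential}, because $G=wY$ with $w=|[G',G]|^{1/2}$ and $Y''=qY$. Note that $q$ is of class $C^2$ and $\Phi$ is of class $C^3$. Finally, let $M^{[\nu]}(x)$ be the $\nu$th derivative of $u\mapsto M(x+u,x-u)$ at $u=0$.

\begin{lemma}\label{der}
We have
\[
 M^{[2]}=\Phi,\qquad M^{[4]}=\Phi''+3\Phi'\Phi-2\Phi^3+\mu E .
\]
For analytic $F$ and $\nu\ge2$, the function $M^{[\nu]}$ is a polynomial in the derivatives of $\Phi$ and $q$ that depends only on $\nu$ and $\eps$. It is homogeneous of weight $\nu-1$ if $\Phi^{(i)}$ has weight $i+1$ and $q^{(i)}$ has weight $i+2$.
\end{lemma}

\begin{proof}
The value $z=M(x+u,x-u)$ solves $\int[G(x+su),G(z)]\,d\sigma(s)=0$, where $\sigma$ is the uniform probability measure on $\{-1,1\}$ or on $[-1,1]$, according to the type. Moreover, $G''=\Phi_0G'+\Psi_0G$, where $\Phi_0$ is $\Phi$ or $3\Phi$, respectively, and $\Psi_0=q+\frac12\Phi_0'-\frac14\Phi_0^2$. Repeated differentiation at $u=0$ shows that $M^{[\nu]}$ is such a polynomial, and rescaling $x$ gives its weight.

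By \cite[Proposition 4.2]{PZ22}, $M^{[2]}=\sigma_2\Phi_0$ and
\[
 M^{[4]}=\sigma_4(\Phi_0''+3\Phi_0'\Phi_0+\Phi_0^3+2\Phi_0\Psi_0+2\Psi_0')-3\sigma_2^2(\Phi_0^3+2\Phi_0\Psi_0),
\]
where the moments $(\sigma_2,\sigma_4)$ of $\sigma$ are $(1,1)$ or $(\frac13,\frac15)$. Substitution gives the stated formulas.
\end{proof}

We call the generator \emph{conic} on a subinterval $J$ if $F(J)\cup(-\eps F(J))$ lies on an algebraic curve of degree at most two. The next lemma is essentially known \cite{LPZ,PZ20}.

\begin{lemma}\label{conic}
If the generator is conic on $J$, then $E=0$ on $J$. If $E=0$ on $J$, then $M=\A_t$ on $J^2$, where $t'=W$.
\end{lemma}

\begin{proof}
Use $t$ as the variable, and put $Z:=F$ if $\eps=1$ and $Z:=F_t$ if $\eps=-1$. Then $[Z_t,Z]=1$, so $Z_{tt}=\kappa Z$. The chain rule for the Schwarzian gives $\kappa W^2=q+\frac12\Phi'-\frac14\Phi^2$, whence $E=2W^2\kappa'$.

Up to sign, $\kappa$ is the centro-affine curvature of $F$ if $\eps=1$, and the affine curvature if $\eps=-1$. The former is constant on lines and on conics centred at the origin, and the latter is constant on all conics. This proves the first assertion. If $\kappa$ is constant, then $Z(t+s)+Z(t-s)$ and $\int_{t-s}^{t+s}Z$ are multiples of $Z(t)$, which proves the second.
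\end{proof}

Let $S_\gamma$ be the solution of $u''=\gamma u$ with $u(0)=0$ and $u'(0)=1$. Call $\gamma\in\R$ \emph{admissible} if this equation has a positive solution on $I$, that is, if $\gamma\ge0$ or $|I|\le\pi/\sqrt{-\gamma}$. In this case, let $Y$ be a fundamental system with positive second coordinate.

For $w:I\to\R_+$, let $\B_{\gamma,w}$ be the Bajraktarevi\'c mean with $F=wY$. For $\lambda\in\R$, let $\EE_{\gamma,\lambda}$ be the Cauchy mean with $F'(x)=e^{\lambda x}Y(x)$. Their values at $x\neq y$ are the unique solutions $z\in I$ of
\begin{equation}\label{fam}
 w(x)S_\gamma(x-z)+w(y)S_\gamma(y-z)=0
 \quad\text{and}\quad
 \int_y^xe^{\lambda s}S_\gamma(s-z)\,ds=0,
\end{equation}
respectively. The first half of the following lemma is contained in \cite{GP,PZ19}.

\begin{lemma}\label{suff}
The pairs $(\B_{\gamma,w},\B_{\gamma,1/w})$ and $(\EE_{\gamma,\lambda},\EE_{\gamma,-\lambda})$ satisfy \eqref{inv}.
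\end{lemma}

\begin{proof}
Replace $z$ by $x+y-z$ and $s$ by $x+y-s$ in \eqref{fam}, and use that $S_\gamma$ is odd.
\end{proof}

We write $\Sigma:=F_1+\eps F_2$, where the subscripts $1$ and $2$ indicate evaluation at the first and at the second variable. Thus $U_x/U_y=\eps[F_1',\Sigma]/[F_2',\Sigma]$.

\begin{lemma}\label{tan}
Suppose that the generator is not conic on $J$, and that the Zariski closure of $F(J)$ in $\C^2$ is an irreducible curve $C$. Then there is an irreducible curve $T\subset C\times C$, dominating both factors, at whose generic point $\Sigma\neq0$ is parallel to the tangent at $F_1$ but not to the tangent at $F_2$. Consequently, $U_x/U_y$ is not locally a product of a function of $x$ and a function of $y$.
\end{lemma}

\begin{proof}
The curve $C\cup(-\eps C)$ has degree at least three, so $C$ is not a line. A generic tangent of $C$ avoids any given finite subset of the projective plane. By biduality, it has contact of order two with $C$ and is elsewhere transversal to $C\cup(-\eps C)$. Hence the tangent at a generic $F_1$ meets $-\eps C$ transversally at a finite point $-\eps F_2\ne F_1$, and this point moves with $F_1$. This gives $T$.

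The mixed second derivative of $\log(U_x/U_y)$ does not depend on the parametrization of $C$, when regarded as a bidifferential. It has a double pole along $T$, so it is not zero.
\end{proof}

\section{Auxiliary results on Gini and Stolarsky means}

The unmixed cases of the next lemma can also be deduced from \cite{BP1,BP2}. We give a direct proof of all cases. In this section, the Stolarsky means that occur have nonzero parameters.

\begin{lemma}\label{hom}
Let $n\ge2$ and $m\ge1$ be integers, and let $M$ be $\G_{a,b}$ or $\St_{a,b}$ with $a-b=1/n$. Let $N$ be either a power mean, or $\G_{c,d}$ or $\St_{c,d}$ with $c-d=1/m$. If \eqref{inv} holds on $\R_+$, then $a+b=0$, and $N$ is not a power mean but the Gini mean with $(c,d)=(\frac32,\frac12)$.
\end{lemma}

\begin{proof}
We have $\G_{a,0}=\St_{2a,a}$ and $\G_{0,b}=\St_{b,2b}$, and the geometric mean is $\G_{1/2,-1/2}$. So we may assume $abcd\neq0$, provided that we allow a nonintegral $m=1/(c-d)>0$ when $N=\St_{c,d}$ and $c/d\in\{2,\frac12\}$.

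Put $(\eps,\theta,s):=(1,1,a+b)$ if $M$ is a Gini mean, and $(\eps,\theta,s):=(-1,b/a,(a+b)/3)$ if it is a Stolarsky mean. Define $\tilde\theta$ and $\tilde s$ in the same way for $N$. Since $\Phi=(s-1)/x$, Lemma~\ref{der} gives $s+\tilde s=2$. As $y\to0$,
\[
 M(1,y)=\begin{cases}
 \theta^n\big(1-\eps ny^b+o(y^b)\big)&\text{if } b>0,\\
 |\theta|^ny^{-nb}\big(1+o(1)\big)&\text{if } b<0<a,\\
 \theta^ny\big(1+\eps ny^{-a}+o(y^{-a})\big)&\text{if } a<0,
 \end{cases}
\]
where $0<-nb<1$ in the middle case.

Suppose that $b,d>0$. Then $\theta^n+\tilde\theta^m=1$, so both means are Stolarsky means, and $n\theta^ny^b+m\tilde\theta^my^d\sim y$. Hence $\min(b,d)=1$. If $b=1<d$, then $n^{n+1}=(n+1)^n$, which is impossible. The case $d=1<b$ is excluded in the same way, since $m$ is an integer when $d=1$. If $b=d=1$, then $s+\tilde s=2$ reads $1/n+1/m=2$, contradicting $n\ge2$.

Thus one of the means tends to $0$. The other tends to $1$, so it is a Gini mean with positive parameters. Interchanging the names if necessary, we call the latter $N=\G_{c,d}$. Now $m$ is an integer, and so is $n$ unless $ab>0$. It suffices to show that $m=1$, and that $n=1$ unless $d=\frac12$ and $a+b=0$. We have $\tilde s=2d+1/m$ and $M(1,y)=y+my^d+o(y^d)$.

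\emph{Case $d<1$.} Then $b<0<a$, $-nb=d$, $|\theta|^n=m$ and $a+b=(1-2d)/n$. If $M$ is a Gini mean, then $m=1$, and $s+\tilde s=2$ gives $n=1$ or $d=\frac12$. If $M$ is a Stolarsky mean, then $m=(d/(1-d))^n$. Here $m\geq2$ would imply $d>\frac12$, $s<0$ and $1/m\le(1-d)/d<2-2d$, whence $s+\tilde s<2$. So $m=1$ and $d=\frac12$.

\emph{Case $d=1$.} Then $M(1,y)=(m+1)y-(c_0+o(1))y^{1+1/m}$ with $c_0>0$. Hence $M$ is a Stolarsky mean and $a=-1/m$. Since $s=-1/m$, we get $b=-2/m$, $n=m$ and $2^m=m+1$. So $m=n=1$.

\emph{Case $d>1$.} Then $M$ is a Gini mean, $n=m$, $a=1-d$ and $b=1-c$. With $\delta:=y^d-y^c$,
\[
 M(1,y)+N(1,y)=y\Big(1+\frac\delta{y+y^c}\Big)^m+\Big(1-\frac\delta{1+y^d}\Big)^m .
\]
The right-hand side equals $1+y+\binom m2y^{2d-1}+o(y^{2d-1})$. So $m=n=1$.
\end{proof}

\section{Local necessary conditions for the invariance equation}

This section is devoted to the proof of Proposition~\ref{loc}. We work under the following hypothesis.
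\begin{itemize}
\item[$(\mathscr H)$] $M$ and $N$ are the means of generators $(F,\eps)$ and $(H,\eta)$, and \eqref{inv} holds in a neighbourhood of the diagonal of $I^2$.
\end{itemize}
We write $H=(h,k)$, and denote by $\psi,\beta,V,r,\widetilde W,\widetilde E,\tilde\mu$ the analogues of $\varphi,\alpha,U,q,W,E,\mu$. By Lemma~\ref{der}, the analogue of $\Phi$ is $-\Phi$, and
\begin{equation}\label{four}
 W\widetilde W\ \text{is constant},\qquad 6\Phi'\Phi+\mu E+\tilde\mu\widetilde E=0 .
\end{equation}

Fix a subinterval on whose square \eqref{inv} holds, and put $j:=(F,H,F',H')$. By the Noetherian property, it contains an open interval $J$ for which the complex Zariski closure of $(j,F'',H'')(J)$ is minimal. A polynomial in $j,F'',H''$ that vanishes on a subinterval of $J$ then vanishes on $J$. So these polynomials form an integral domain. Let $\K_2$ be its field of fractions, and let $\K:=\C(j)\subset\K_2$.

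After shrinking $J$, the set $j(J)$ is Zariski dense in a smooth irreducible affine variety $X$ with function field $\K$. We shrink $X$ and $J$ further whenever convenient. In particular, $F'$ and $H'$ have no zeros on $X$. We call $F$ \emph{dense} if $F:X\to\C^2$ is dominant, and then assume that it is a submersion. Otherwise we call $F$ \emph{algebraic}. The same terms apply to $H$.

Choose coordinates $e_1,\dots,e_l$ of $(F'',H'')$ such that $1,e_1,\dots,e_l$ is a $\K$-basis of the space spanned by $1$ and all these coordinates. On $\K$ we can write
\[
 \frac d{dx}=\partial+\sum_{i=1}^le_i\delta_i ,
\]
where $\partial$ and the $\delta_i$ are derivations of $\K$, which we may assume to be regular vector fields on $X$. They satisfy $\partial F=F'$, $\partial H=H'$ and $\delta_iF=\delta_iH=0$. A \emph{leaf} is a local holomorphic integral curve of $\partial$. On $X\times X$ we have the corresponding fields $\partial_x,\partial_y,\delta_{i,x},\delta_{i,y}$. The letters $x,y$ also denote the parameters on a product of two leaves.

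Until Proposition~\ref{loc}, \emph{we assume that $M$ is not the arithmetic mean on $J^2$}. Then $M_xN_y-M_yN_x=M_x-M_y$ does not vanish identically, so $U_xV_y-U_yV_x$ is a nonzero rational function on $X\times X$. The functions $P:=\alpha'(U)$ and $Q:=\beta'(V)$ satisfy
\begin{equation}\label{PQ}
 PU_x+QV_x=1,\qquad PU_y+QV_y=1 .
\end{equation}
By Cramer's rule, they are rational functions on $X\times X$ as well.

On $J^2$ we have $U_yP_x=U_xP_y$, and the functions $1,e_i(x),e_i(y)$ are linearly independent over $\C(X\times X)$. Therefore
\begin{equation}\label{D}
 DP=\delta_{i,x}P=\delta_{i,y}P=0,\qquad\text{where}\quad D:=U_y\partial_x-U_x\partial_y .
\end{equation}
The analogous equalities hold for $Q$. So, on every product of leaves on which they are defined, $P$ is constant along the level curves of $U$, and $Q$ along those of $V$. All of this remains true if $\partial$ is replaced by $\partial+\delta_i$.

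We regard $U$ and $V$ as maps to $\PP^1$. Complex linear changes of $F$ act on $U$ by M\"obius transformations and preserve $PU_x$, $PU_y$, $\Phi$ and $q$. If $\eps=-1$, we may also translate $F$.

If $P=R(U)$ for a rational function $R$, we put $\omega:=R(u)\,du$, so that $dx=\varphi^*\omega$. Likewise, $Q=\widetilde R(V)$ defines $\tilde\omega$. \emph{If $\omega$ has no zeros on $\PP^1$, then $q$ is constant.} Indeed, in a suitable coordinate $\omega$ is $\rho\,du/u$ or $du$, and then $q=1/(4\rho^2)$ or $q=0$.

\begin{lemma}\label{rat}
If $F$ is dense, then $P\in\C(U)$.
\end{lemma}

\begin{proof}
We first find a nonempty open subset of $X\times X$, in the usual topology, such that $P$ is a rational function of $U$ on the product of the leaves through each of its points. The set $\{\Sigma=0\}$ dominates both factors.

Suppose that $[F_1',F_2']\ne0$ at one of its points. On every nearby product of leaves, $\Sigma$ is a coordinate system whose range contains the origin. There $P$ is meromorphic and constant on the lines through the origin, so it is a rational function of $U$.

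Suppose now that $[F_1',F_2']=0$ on $\{\Sigma=0\}$. Then $f'/g'$ is a function of $F$, and both $F$ and $-\eps F$ map leaves into the integral curves of one plane direction field. These curves are not straight, because $\partial(f'/g')=(f'/g')'\not\equiv0$. Near a generic point they are graphs $f=\Theta(g,\lambda)$ with $\Theta_\lambda\Theta_{gg}\neq0$. On a product of leaves corresponding to $\lambda$ and $\lambda+\tau$, where $\tau\ne0$, we have
\[
 U=\frac{\Theta(g+\tau z,\lambda+\tau)-\Theta(g,\lambda)}{\tau z},\qquad
 zU=z\Theta_g+\Theta_\lambda+O(\tau),
\]
uniformly for bounded $z$. Thus, for small $\tau$, the map $z\mapsto U$ has an inverse on the complement $\Omega_g\subset\PP^1$ of an arbitrarily small disc about $\Theta_g(g,\lambda)$. So $P$ defines a meromorphic function on each $\Omega_g$. By \eqref{D}, these functions agree near $\infty$. Two values of $g$ with disjoint discs yield a meromorphic function on all of $\PP^1$, as required.

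Put $P_0:=P$ and $P_{\nu+1}:=\partial_xP_\nu/U_x$. By induction, on a dense open subset of $J^2$ the derivative $\alpha^{(\nu+1)}(U)$ exists and equals $P_\nu$, and $P_\nu$ satisfies \eqref{D}. The Wronskian $\Delta_\nu$, with respect to $U$, of the functions $U^i$ and $U^iP$ ($0\le i\le\nu$) is a polynomial in $U,P_0,P_1,\dots$. Hence it is rational on $X\times X$. The zero sets of the $\Delta_\nu$ cover an open set, so some $\Delta_\nu$ vanishes identically. Therefore the functions $u^i$ and $u^i\alpha'(u)$ are linearly dependent on some interval. This gives $P=R(U)$ on an open subset of $J^2$, and hence on $X\times X$.
\end{proof}

\begin{lemma}\label{types}
\begin{enumerate}[(a)]
\item If $F$ is dense, then $H$ is dense and $\eps=\eta$.
\item If $F$ is algebraic but not conic, and $H$ is conic, then $W$ is algebraic over $\C(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $F$ \emph{tame} if $\eps=1$ or $F$ is algebraic. In this case $U$ is regular at a generic point of the diagonal of $X\times X$, and $U_x=U_y\neq0$ there. For $\eps=-1$ this holds because locally $f=\Theta(g)$, and $U$ is the divided difference of $\Theta$.

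We claim that $P$ is also regular there. Otherwise the diagonal lies in a component of the polar divisor of $P$, with reduced local equation $\zeta=0$. The fields in \eqref{D} annihilate $P$, so they map $\zeta$ to multiples of $\zeta$. Hence $U_y\zeta_x-U_x\zeta_y=O(\zeta)$ on $J^2$, near a generic diagonal point. It follows that $\zeta$ vanishes on the level curves of $U$ that start on the diagonal. These fill an open subset of $J^2$, contradicting Zariski density.

If $F$ is dense and $\eps=-1$, move a pole of $\omega$ to $\infty$. Then $PU_x$ has a pole along $g_1=g_2$, which contains the diagonal. By \eqref{PQ} and the claim, $H$ is not tame, so (a) holds in this case. By symmetry, we may assume from now on that both generators are tame.

On the diagonal we have $PU_y=QV_y=\frac12$, and \eqref{PQ} gives
\begin{equation}\label{Z}
 PU_y\Big(\frac{U_x}{U_y}-1\Big)+QV_y\Big(\frac{V_x}{V_y}-1\Big)=0 .
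\end{equation}
Let $\vartheta$ be the differential of $U_x/U_y$ with respect to the first point, restricted to the diagonal, and define $\tilde\vartheta$ from $V$ in the same way. Then $\vartheta+\tilde\vartheta=0$. If $\eps=1$, direct calculation gives
\[
 \vartheta=\frac{[dF',F]}W=\frac{dW}W-\frac{[F',dF]}W .
\]
If $\eps=-1$, then $W^3=\Theta''(g)g'^3$, and expanding the divided difference gives
\[
 \vartheta=\frac{dg'}{g'}+\frac{d\Theta''}{3\Theta''}=\frac{dW}W .
\]
Thus $\vartheta=dW/W$ if and only if $F$ is algebraic. Since $W\widetilde W$ is constant, (a) follows.

In (b), Lemma~\ref{conic} gives $V_x/V_y=W_2/W_1$. Also, $g'/W$ is an algebraic function of $g$, so $U_x/U_y=\rho(g_1,g_2)W_1/W_2$ for some algebraic function $\rho$. If $W$ were transcendental over $\C(F)$, then $g$ and $W$ would be part of a local coordinate system on $X$. Putting $W_1=W_2$ in \eqref{Z} would give $\rho\equiv1$, contrary to Lemma~\ref{tan}.
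\end{proof}

\begin{lemma}\label{dense}
If $F$ is dense, then $q$ and $r$ are equal to the same constant on $J$.
\end{lemma}

\begin{proof}
By the previous lemmas, $H$ is dense, $\eta=\eps$, and both $\omega$ and $\tilde\omega$ are defined.

\emph{Step 1: matching the poles.} Take a pole of $\omega$ of order $n+1\geq1$, and move it to $\infty$. Let $Z$ be a component of the smooth hypersurface $g_1+\eps g_2=0$. The functions $f_1,f_2,g_1$ are independent on $Z$, and $\partial_x$ is generically transversal to $Z$. So $PU_x$ has a pole of order $n+1$ along $Z$, and by \eqref{PQ} so does $QV_x$.

Hence $V$ is constant on $Z$, and its value is a pole of $\tilde\omega$ of the same order. After moving this pole to $\infty$, we have $k_1+\eps k_2=0$ on $Z$. Comparing leading terms, we see that the residues are opposite if $n=0$, and that $V/U$ is a nonzero constant on $Z$ if $n\ge1$.

Moving the first point in a fibre of $g$ shows that $dg\wedge dk=0$. As $H$ is dense, this condition determines the pole of $\tilde\omega$, which is therefore the same for all components $Z$. Consequently, $k$ is constant on the generic fibres of $g$, and so $k\in\C(g)$. By symmetry, the poles of $\omega$ and $\tilde\omega$ are in bijection, and $g\in\C(k)$. Thus $k$ is a M\"obius function of $g$, which is odd if $\eps=1$. After scaling, and translating if $\eps=-1$, we have $k=g$ or $k=1/g$.

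\emph{Step 2: at least two poles.} Put two poles of $\omega$, and the corresponding poles of $\tilde\omega$, at $0$ and $\infty$. We may then assume that $h=f^{\pm1}$ and $k=g^{\pm1}$. It follows that $V/U=\pm\chi_1\chi_2$, where $\chi\in\{1,1/f,g,g/f\}$. Here $\chi\neq1$, because $U$ and $V$ are independent.

Hence $V/U$ is not constant on any component of $g_1+\eps g_2=0$ or $f_1+\eps f_2=0$, and both poles are simple. A third pole would make $h+\lambda'k$ a function of $f+\lambda g$, with $\lambda\lambda'\ne0$. This gives $\lambda\,dh/df=\lambda'\,dk/dg$, which forces $\chi=1$. Thus $\omega=\rho\,du/u=-\tilde\omega$, and $q=r=1/(4\rho^2)$.

\emph{Step 3: one pole.} Now $\omega$ and $\tilde\omega$ are the differentials of polynomials $\alpha_0$ and $\beta_0$ of degree $n\ge1$. If $n=1$, then $q=r=0$. Suppose that $n\geq2$, and scale $h$ so that $V/U=1$ on $Z$.

The function $e:=h-f\,dk/dg$ satisfies $e(\xi_1)+\eps e(\xi_2)=0$ for $(\xi_1,\xi_2)\in Z$. So it is locally a function of $k$. The quotient
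\[
 V_0(\xi_1,\xi_2):=\frac{e(\xi_1)+\eps e(\xi_2)}{k_1+\eps k_2}
\]
is generically regular along $Z$, where it equals $de/dk$. A direct calculation shows that
\[
 V-U=V_0\quad\text{if }k=g,\qquad
 V-U=V_0-\frac{f_1}{g_1}-\frac{f_2}{g_2}\quad\text{if }k=\frac1g .
\]
Since $\partial_x(\alpha_0(U)+\beta_0(V))=1$, the sum $\alpha_0(U)+\beta_0(V)$ has no pole along $Z$. Its terms of order $U^n$ and $U^{n-1}$ must cancel, so $V-U$ is constant on $Z$.

If $k=1/g$, this contradicts the independence of $f_1,f_2,g_1$. If $k=g$, then $e$ is an affine function of $g$, which is linear if $\eps=1$. Then $V-U$ is constant on $X\times X$, again a contradiction.
\end{proof}

\begin{lemma}\label{curve}
If $F$ and $H$ are algebraic and neither is conic, then $\C(F,H)$ has transcendence degree one.
\end{lemma}

\begin{proof}
Otherwise $(F,H)$ maps $X$ dominantly to the product of the two curves. Apply Lemma~\ref{tan} to both curves. For generic $\xi_1\in X$, we obtain $\xi_2\in X$ such that $U$ and $V$ are regular at $(\xi_1,\xi_2)$, and
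\[
 U_x=V_x=0,\qquad U_yV_y\ne0\qquad\text{at }(\xi_1,\xi_2).
\]
Consider the product of the leaves through these points, with origin $(\xi_1,\xi_2)$.

We claim that the level curves of $U$ and $V$ through the origin coincide. This is clear if $dU\wedge dV$ vanishes identically on the product. If it does not, then $P$ and $Q$ are meromorphic germs in $U$ and in $V$, respectively. If the level curves were different, a pole of one of these germs could not be cancelled in $PU_y+QV_y=1$. Both would thus be holomorphic, and $PU_x+QV_x=1$ would fail at the origin. This proves the claim.

Write the common level curve as $y=\chi(x)$. With $\ell:=[F,F'(\xi_1)]$, it is also given by $\ell_1+\eps\ell_2=0$. Put $v:=[\partial F',F']$. Since locally $f=\Theta(g)$, we have $v=\Theta''(g)g'^3$. At the origin,
\[
 \ell_1'=0,\qquad \ell_1''=v\neq0,\qquad \ell_1'''=\partial v,\qquad \ell_2'\ne0 .
\]
Hence $\partial v/v=\chi'''(0)/\chi''(0)$ at $\xi_1$. The same holds for the function $\tilde v$ formed from $H$, so $\partial(v/\tilde v)=0$. This argument also applies to $\partial+\delta_i$. Therefore $v/\tilde v$ is constant on $J$, and hence on $X$.

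Together with \eqref{four}, this shows that $g'/k'$ and $g'k'$ are algebraic over $\C(F,H)$. So $\K$ is algebraic over $\C(F,H)$, and all $\delta_i$ vanish. Thus $j$ is itself a leaf, and we may take $\xi_1\in j(J)$.

The function $\sigma:=(\partial\ell)^3/v$ belongs to $\C(F)$. Form $\tilde\sigma\in\C(H)$ in the same way. Along the level curve,
\[
 \frac{\sigma_1}{\sigma_2}=\pm\chi'^3\,\frac{v_2}{v_1}=\pm\frac{\tilde\sigma_1}{\tilde\sigma_2}.
\]
The left-hand side is an algebraic function of $g_1$, and the right-hand side is an algebraic function of $k_1$. Neither is constant, since both vanish at $x=0$ but not identically. So $g$ and $k$ are algebraically dependent on $J$, a contradiction.
\end{proof}

In the next two lemmas, $F$ is algebraic and not conic. By Lemma~\ref{types}(a), $H$ is algebraic too. Consider the field $\C(F,F',W)$ if $H$ is conic, and the field $\C(F,F',H,H',W)$ if it is not. By Lemma~\ref{types}(b), or by Lemma~\ref{curve} and \eqref{four}, it has transcendence degree one.

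After shrinking $J$, this field consists of analytic germs and is the function field of a compact Riemann surface $\Gamma$. On $\Gamma$, the differential $dx=dg/g'$ is meromorphic, and so are $\varphi$, $\Phi$ and $q$. By \eqref{PQ}, $P$ is a rational expression in $U_x$, $U_y$ and $V_x/V_y$. Hence it is meromorphic on $\Gamma^2$.

\begin{lemma}\label{rat2}
In this situation, $P\in\C(U)$.
\end{lemma}

\begin{proof}
Since $dP\wedge dU=0$, the field $\C(U,P)$ is the function field of a compact Riemann surface $\Gamma'$, and $U$ factors through a rational map $\Gamma^2\dashrightarrow\Gamma'$. Suppose that $U:\Gamma'\to\PP^1$ has degree at least two.

If $\Gamma'$ has positive genus, a nonzero holomorphic differential on it pulls back to a sum of differentials on the two factors. Then $U_x/U_y$ is a product, contrary to Lemma~\ref{tan}.

If $\Gamma'$ has genus zero, take a coordinate $z$ whose zero and pole are ramification points of $U$. Let $Z\subset\Gamma^2$ be an irreducible curve of zeros or poles of $z$. Along $Z$, the map $U$ is constant and $dU=0$. Assume that $Z$ dominates both factors. If $\Sigma\not\equiv0$ on $Z$, then $U_x=0$ gives $U=f_1'/g_1'$ on $Z$. If $\Sigma\equiv0$ on $Z$, the same follows from l'Hospital's rule. So $F$ lies on a line, which is false.

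Hence the divisor of $z$ consists of fibres of the two projections, and $z$ is a product of functions on the two factors. This again contradicts Lemma~\ref{tan}.
\end{proof}

\begin{lemma}\label{nozero}
In the same situation, $\omega$ has no zeros. Hence $q$ is constant on $J$.
\end{lemma}

\begin{proof}
Suppose that $\omega$ has a zero of order $n-1\geq1$, and move it to $0$. Choose $p\in\Gamma$ with $\varphi(p)=0$. Then $dx=\varphi^*\omega$ is holomorphic at $p$. Let $x$ now denote its primitive vanishing at $p$.

Functions on $\Gamma$ have Puiseux expansions in $x$, and $\varphi\asymp x^{1/n}$. So the coordinates of $F$ have orders $a,b$ if $\eps=1$, and those of $F'$ have orders $a-1,b-1$ if $\eps=-1$, where $a-b=1/n$. In the latter case $ab\ne0$, because $df$ and $dg$ have no residues. Thus, up to errors $o(x^{-1})$ and $o(x^{-2})$ that may be differentiated termwise, $\Phi$ and $q$ agree with the corresponding functions of $M^0:=\G_{a,b}$ or $M^0:=\St_{a,b}$, respectively.

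If $H$ is not conic, Lemma~\ref{rat2} applies to it as well. Then $\tilde\omega$ is holomorphic at $\psi(p)$, say of order $m-1\ge0$. We obtain in the same way a Gini or Stolarsky mean $N^0$ with $c-d=1/m$. If $H$ is conic, then $N=\A_t$ with $t'=1/W$. Using the generator $(t,1)$, we obtain a power mean $N^0$.

For $\nu\geq2$, the identities $M^{[\nu]}+N^{[\nu]}=0$ hold on $J$ and hence on $\Gamma$. Compare the coefficients of $x^{1-\nu}$. By Lemma~\ref{der}, $M^0$ and $N^0$ satisfy the same identities. Being analytic, they satisfy \eqref{inv} on $\R_+$. Lemma~\ref{hom} now shows that $H$ is a nonconic generator of Bajraktarevi\'c type, that $m=1$, and that in suitable coordinates
\[
 f\asymp x^{1/(2n)},\qquad g\asymp x^{-1/(2n)},\qquad h\asymp x^{3/2},\qquad k\asymp x^{1/2}.
\]
If $\eps=-1$, we have subtracted a constant from $f$ here. After adding a multiple of $f$ to $g$ and rescaling, we may assume that $fg\to1$ at $p$, and that $\alpha_0(u):=\int_0^u\omega=u^n(1+O(u^2))$.

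Fix a generic first point in $\Gamma$ and let the second point tend to $p$. Then $U\to0$ and $V\to\psi_1$. Integration of the second equation in \eqref{PQ} gives
\[
 \alpha_0(U)+\int_{\psi_1}^V\tilde\omega=y .
\]
Here $V-\psi_1=-\psi_1k_2/k_1+O(y)$ and $\widetilde R(\psi_1)=1/\psi_1'$. With $\tau:=\eps/g_2$, we also have
\[
 U=\tau f_1\big(1+\tau(1/f_1-g_1)+o(\tau)\big).
\]
Since $n\geq2$, we have $y\asymp\tau^{2n}=o(\tau^{n+1})$. Therefore
\begin{equation}\label{vert}
 \frac{k_2}{\tau^n}=\frac{f_1^nk_1\psi_1'}{\psi_1}\Big(1+n\tau\Big(\frac1{f_1}-g_1\Big)\Big)+o(\tau).
\end{equation}
The left-hand side does not depend on the first point. Hence $c_0:=f^nk\psi'/\psi$ and $\lambda:=g-1/f$ are constants. If $\eps=-1$ or $\lambda=0$, then $F$ is conic, a contradiction.

So let $\eps=1$. Then $1/g=f/(1+\lambda f)$. From \eqref{vert} and $x=\alpha_0(f/g)$ we get, at $p$,
\[
 k=c_0f^n\big(1-2n\lambda f+o(f)\big),\qquad x=f^{2n}\big(1-n\lambda f+o(f)\big).
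\]
Thus $x\psi'/\psi=c_0x/(f^nk)=1+n\lambda f+o(f)$. But $m=1$ means that $\psi$ is a holomorphic function of $x$ with a simple zero. So $x\psi'/\psi=1+O(f^{2n})$. Hence $\lambda=0$, and the proof is complete.
\end{proof}

\begin{proposition}\label{loc}
Assume $(\mathscr H)$. Then every open subinterval of $I$ contains an open interval $J$ with the following properties.
\begin{enumerate}[(A)]
\item Each of the two generators is conic on $J$ or has constant potential on $J$.
\item $\Phi$ is constant on $J$, unless one of the generators is of Bajraktarevi\'c type and is not conic on $J$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $J$ as above. If $M$ is the arithmetic mean on $J^2$, then so is $N$, and Lemma~\ref{der} gives $\Phi=q'=r'=0$. Otherwise, (A) follows from Lemmas~\ref{dense} and~\ref{nozero} and their counterparts for $H$.

It remains to prove (B). If both generators are conic, then \eqref{four} reads $\Phi'\Phi=0$. So we may assume that $F$ is of Cauchy type and not conic, and hence that $q$ is constant.

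If $H$ is also of Cauchy type and not conic, then $r$ is constant, and \eqref{four} becomes
\[
 \Phi\,(6\Phi'-q+r)=0 .
\]
In the dense case we have $q=r$, and we are done. In the algebraic case, $\Phi'$ is constant on $\Gamma$. The differential $dx=\varphi^*\omega$ has a pole. There $\Phi=dW/(W\,dx)$ is finite and $\Phi'=d\Phi/dx$ vanishes. Hence $\Phi'=0$.

If $H$ is conic, then $F$ is algebraic, and \eqref{four} becomes
\[
 \Phi''+27\Phi'\Phi+\Phi^3-4q\Phi=0 .
\]
Suppose that $\Phi$ has a pole on $\Gamma$. Then $dx$ is holomorphic there. In terms of its primitive, $\Phi\sim cx^{-\nu}$ with $c\ne0$ and $0<\nu\le1$, and $c$ is rational if $\nu=1$. If $\nu<1$, the term $\Phi''$ cannot be cancelled. If $\nu=1$, then $c^2-27c+2=0$, which has no rational root. So $\Phi$ has no poles and is constant.
\end{proof}

\section{Necessary and sufficient conditions for the invariance equation}

We can now state the main result.

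\begin{theorem}\label{main}
Let each of $M$ and $N$ be a Bajraktarevi\'c mean generated by a pair in $\mathscr C_5(I)$, or a Cauchy mean generated by a pair whose derivative is in $\mathscr C_5(I)$. Then the following assertions are equivalent.
\begin{enumerate}[(i)]
\item Equation \eqref{inv} holds on $I^2$.
\item Equation \eqref{inv} holds in a neighbourhood of the diagonal of $I^2$.
\item There is an admissible $\gamma\in\R$ such that
\begin{enumerate}[(a)]
\item $M=\B_{\gamma,w}$ and $N=\B_{\gamma,1/w}$ for a positive function $w$ of class $C^5$, or
\item $M=\EE_{\gamma,\lambda}$ and $N=\EE_{\gamma,-\lambda}$ for some $\lambda\in\R$.
\end{enumerate}
\end{enumerate}
Moreover, if these assertions hold, then \textup{(a)} holds whenever one of the means is of Bajraktarevi\'c type, and \textup{(b)} holds whenever both are of Cauchy type.
\end{theorem}

\begin{proof}
Lemma~\ref{suff} gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial. Assume (ii). It suffices to show that $M$ has the required form. Indeed, by Lemma~\ref{suff}, $N$ then agrees near the diagonal with the mean listed for it in (iii), so the two have the same $\Phi$ and $E$ up to the factor $\mu$. We first determine $M$, and complete this point at the end of the proof.

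\emph{Case 1: one generator is of Bajraktarevi\'c type.} By symmetry, let $\eps=1$. If $q$ is constant on $I$, then $F=wY$ with $Y''=qY$. So $q$ is admissible and $M=\B_{q,w}$.

Suppose that $q$ is not constant. By Proposition~\ref{loc}, every subinterval of $\{q'\neq0\}$ contains an interval $J$ on which $E=0$, and on which either $\Phi$ is constant, or $\eta=1$ and $r$ is constant. Put $\gamma:=\Phi^2/4$ in the first case and $\gamma:=r$ in the second. From $E=0$ and \eqref{four} we obtain, on $J$,
\begin{equation}\label{sys}
 \Phi''=3\Phi'\Phi-\Phi^3+4\gamma\Phi,\qquad q'=2\Phi(q-\gamma).
\end{equation}
Fix one such $J$. Let $L\supset J$ be the largest open interval on which \eqref{sys} holds with this $\gamma$.

Suppose that $L$ has an endpoint $x_0\in I$. Since $q'\ne0$ on $J$, uniqueness for the two differential equations gives $q(x_0)\ne\gamma$ and $(\Phi,\Phi')(x_0)\neq(0,0)$. At $x_0$ we also have $q''=2\Phi'(q-\gamma)+2\Phi q'$. Hence
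\begin{equation}\label{end}
 (q',q'')(x_0)\neq(0,0).
\end{equation}
So $\Phi q'$ has no zeros on an open interval $L'$ adjacent to $x_0$ on the other side. On $L'$, the function $q-q'/(2\Phi)$ is continuously differentiable and locally constant on a dense open set. It is therefore a constant $\gamma'$, and \eqref{sys} holds on $L'$ with $\gamma'$ in place of $\gamma$. Comparing the values of $q'$ and $q''$ at $x_0$ gives $\gamma'=\gamma$, which contradicts the maximality of $L$. Thus $L=I$.

Consequently $E=0$ on $I$, and $M=\A_t$ with $t'=W$. We check that $\gamma$ is admissible. If $\Phi$ is constant, then $\gamma=\Phi^2/4>0$. If not, then $\Phi$ is analytic and nonconstant, and the zeros of $q'$ are isolated. So the second of the two cases above occurs on a dense family of intervals. Then $\eta=1$ and $r=\gamma$ on $I$, so $\gamma$ is again admissible.

The generator of $\B_{\gamma,w}$ with $w=|W|^{1/2}$ has the same $\Phi$ as $F$, and its function $E$ vanishes by the first equation in \eqref{sys}. Hence $\B_{\gamma,w}=\A_t=M$.

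\emph{Case 2: both generators are of Cauchy type.} By Proposition~\ref{loc}, $\Phi'=0$ on a dense set, so $\Phi$ is constant. On a dense family of intervals, $q'=0$ or $E=0$. Both imply $q''=2\Phi q'$, which therefore holds on $I$.

If $q$ is constant, then $F'=e^{3\Phi x/2}Y$ with $Y''=qY$, and so $M=\EE_{q,3\Phi/2}$. Otherwise $q'$ has no zeros, $E=0$ on $I$, and $M=\A_t$ with $t'=e^{\Phi x}$. By Lemma~\ref{conic}, this is the mean $\EE_{\Phi^2/4,\,3\Phi/2}$.

\emph{The mean $N$.} Let $N^*:=x+y-M$, the mean listed for $N$ in (iii). We have $N=N^*$ near the diagonal, and must extend this to $I^2$.

Suppose first that $N$ is of Bajraktarevi\'c type, or that we are in Case 2. The argument above then applies to $N$ as well, so $N$ and $N^*$ belong to the same one of the two families \eqref{fam}. The means of the second family are analytic on $I^2$, so they agree everywhere. In the first family, the two means have the same $\Phi$, hence proportional weights. They also have the same $E$, so either they have the same $\gamma$, or $\Phi=0$ and both are the arithmetic mean.

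Finally, let $\eps=1$ and $\eta=-1$. Then $M=\B_{\gamma,w}$, and \eqref{four} holds for both $N$ and $N^*=\B_{\gamma,1/w}$. We show that $\widetilde E=0$ on $I$.

On an interval $J$ from Proposition~\ref{loc} where $\widetilde E\ne0$, the generator $H$ is not conic and $r$ is constant. Let $E^*$ be the function $E$ of the generator of $N^*$. Lemma~\ref{der} gives $\widetilde E=5E^*$, that is,
\begin{equation}\label{mix}
 \Phi''+3\Phi'\Phi+\Phi^3=(5\gamma-r)\Phi,\qquad \widetilde E=5(r-\gamma)\Phi .
\end{equation}
By Lemma~\ref{types}(a), $F$ and $H$ are algebraic, so $\Phi$ is meromorphic on the surface $\Gamma$ belonging to $H$. At a pole, $\Phi\sim cx^{-\nu}$ as in the proof of Proposition~\ref{loc}, and \eqref{mix} forces $\nu=1$ and $c\in\{1,2\}$.

Since $r$ is constant, $\psi$ is a local coordinate comparable to $x$ at such a pole. The limiting procedure of Lemma~\ref{nozero} then shows that the Stolarsky mean $\St_{a+1,a}$ with $2a+1=3(1-c)$ equals the Gini mean $\G_{b+1,b}$ with $2b+1=1-c$. For $c=1$ both are the geometric mean. For $c=2$ both are the harmonic mean. To finish, we use the sixth derivative.

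By \cite[Proposition 4.2]{PZ22}, in the notation of Lemma~\ref{der} with $t$ as the variable, so that $\Phi_0=0$ and $\Psi_0=\kappa$,
\[
 M^{[4]}=2\sigma_4\kappa_t,\qquad
 M^{[6]}=\sigma_6(4\kappa_{ttt}+6\kappa\kappa_t)-30\sigma_2\sigma_4\kappa\kappa_t .
\]
The equality of the Bajraktarevi\'c mean $N^*$ and the Cauchy mean $N$ is precisely the problem solved by these conditions and the eighth-order one. By \cite[Theorem 5.8]{PZ22}, if a Bajraktarevi\'c mean and a Cauchy mean with generators $G$ of class $C^8$ agree near the diagonal, then both are quasiarithmetic. On $J$ all generators are analytic by \eqref{mix}, so this theorem applies. It makes $N$ quasiarithmetic on $J^2$, so $\widetilde E=0$ there by Lemma~\ref{der}. This is a contradiction.

Hence $\widetilde E=E^*=0$ on $I$, and Lemma~\ref{conic} gives $N=N^*$.
\end{proof}

The theorem describes the means rather than their generators, and this is necessary. For example, $\G_{a,-a}+\G_{3/2,1/2}=x+y$ for every $a\ne0$, although the potential of $(x^a,x^{-a})$ is constant only for $a=\pm\frac12$. This phenomenon does not occur in the nonsymmetric setting of \cite{GP}. We do not know whether the theorem holds without the higher differentiability assumptions.

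Both classes of means are closed under smooth changes of variable. So the theorem also solves $\A_t(M,N)=\A_t$ whenever $t$ is of class $C^6$ and $t'$ has no zeros. The choice $t=\log$ gives a characterization of the Stolarsky means.

\begin{corollary}
Two Cauchy means $M$ and $N$ on $\R_+$, as regular as in Theorem~\ref{main}, satisfy $M(x,y)N(x,y)=xy$ if and only if $M=\St_{a,b}$ and $N=\St_{-a,-b}$ for some $a,b\in\R$.
\end{corollary}

\begin{proof}
Apply the theorem to $\log M(e^x,e^y)$ and $\log N(e^x,e^y)$. On $\R$, only $\gamma\ge0$ is admissible, and $\exp\EE_{\gamma,\lambda}(\log x,\log y)=\St_{\lambda+\sqrt\gamma,\lambda-\sqrt\gamma}(x,y)$.
\end{proof}

Finally, we return to the means \eqref{gen}. Theorem~\ref{main} covers the case $p_1\equiv p_2$, and the following corollary covers all the others.

\begin{corollary}
Let $\varphi,\psi$ be functions of class $C^5$ on $I$ with nonvanishing derivatives. Let $p_1,p_2,\tilde p_1,\tilde p_2$ be positive functions of class $C^5$ with $p_1\not\equiv p_2$. Then $A_{\varphi,p}$ and $A_{\psi,\tilde p}$ satisfy \eqref{inv} if and only if $S(\varphi)$ and $S(\psi)$ are equal to the same constant and
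\begin{equation}\label{wts}
 p_1\tilde p_1=p_2\tilde p_2=c\,|\varphi'\psi'|^{-1/2}\qquad\text{for some }c>0 .
\end{equation}
\end{corollary}

\begin{proof}
Three facts are proved in \cite{GP}. The stated conditions are sufficient. Equation \eqref{inv} always implies \eqref{wts}. It also implies that $S(\varphi)=S(\psi)$ is constant on every interval where $p_1\neq p_2$.

Let $L$ be a component of the interior of $\{p_1=p_2\}$. By \eqref{wts}, both means are symmetric Bajraktarevi\'c means on $L$. The interval $L$ has an endpoint $x_0\in I$, which is a limit of points where $p_1\ne p_2$. Hence $q:=-\frac12S(\varphi)$ satisfies $q'(x_0)=q''(x_0)=0$.

If $q$ were not constant on $L$, the proof of Theorem~\ref{main} would give \eqref{sys} on $L$, and then \eqref{end}. This is a contradiction. Thus $q'=0$ on a dense subset of $I$, and $S(\varphi)$ is constant. The same argument applies to $S(\psi)$. The two constants agree because $p_1\ne p_2$ somewhere.
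\end{proof}

\end{document}
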